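# THE STOCHASTIC LOG-LAPLACE EQUATION BY A CHANGE OF VARIABLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Xiong [*Ann. Probab.* **32** (2004) 2362–2388] that the stochastic log-Laplace equation has a unique solution and that this solution is represented by a weighted particle system. The solution is the fixed point of a contraction, and one change of variables yields both the equation and the particle representation. Uniqueness follows from an energy inequality. No theorem on stochastic partial differential equations is used. As an application, we identify the conditional Laplace transform of the associated superprocess.

## 1. Introduction and main results.

**1.1. Introduction.** Consider particles on $\mathbb R$ which undergo critical binary branching and otherwise move according to

$$d\eta^i_t=b(\eta^i_t)\,dt+c(\eta^i_t)\,dW_t+e(\eta^i_t)\,dB_i(t).\tag{1.1}$$

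Here $W,B_1,B_2,\dots$ are independent Brownian motions, and $W$ is the environment. Put $a=\frac12(e^2+c^2)$ and $L=a\partial_x^2+b\partial_x$. Skoulakis and Adler [14] constructed the high-density limit $X$ of such systems. They conjectured that its log-Laplace transform given $W$ solves the backward Itô equation

$$y_{s,t}=f+\int_s^t(Ly_{r,t}-y_{r,t}^2)\,dr+\int_s^t c\,\partial_xy_{r,t}\,\hat dW_r.\tag{1.2}$$

Reversal of time turns (1.2) into the stochastic log-Laplace equation (LLE)

$$y_t=f+\int_0^t(Ly_r-y_r^2)\,dr+\int_0^t c\,\partial_xy_r\,dW_r.\tag{1.3}$$

Xiong [15] proved the conjecture. The main theorem of that paper, Theorem 1.2, gives existence, uniqueness and a particle representation for (1.3). Its proof smooths and truncates the nonlinearity and solves the resulting equations by the theory of Kurtz and Xiong [7]. It then bounds the approximations by duality with a second equation, derives Sobolev estimates using the regularity theory of [12], and passes to the limit. Li, Wang and Xiong [9] build on the same techniques to solve the equation of a related model. They identify the Laplace transform more directly, following Crisan [2].

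We solve (1.3) without approximating it. A Feynman–Kac formula along the inverse of a suitable flow defines a contraction, whose fixed point is evidently nonnegative and bounded. The derivative of this flow is the weight of the linear particle system times a Girsanov density. A change of variables therefore gives the particle representation, and Itô's formula gives the equation. No derivative of the solution is estimated. Beyond Itô calculus and the law of large numbers, the proof of the main theorem uses only the homeomorphism property of flows with Lipschitz coefficients.

The ingredients have precedents. Averaging along inverse flows is classical for linear equations [6, 12], and averaging Itô's formula over weighted particles is the method of [7]. Weights that depend pointwise on the density appear in Le Cavil, Oudjane and Russo [8] for deterministic equations, and in Crisan, Janjigian and Kurtz [3] for particles whose positions are stationary and unaffected by the common noise. Our uniqueness proof combines the $H^{-1}$ method (see Röckner and Russo [11]), a cutoff of the kind used by Brezis [1], and the exponential weight of Schmalfuss [13]. Section 3 uses McKean's product formula [10] and a decomposition along a leftmost line of descent, as in Geiger [4].

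**1.2. Main results.** Let $H_m$ be the Sobolev space with norm $\|\phi\|_m^2=\sum_{j=0}^m\int|\phi^{(j)}|^2dx$, and let $H_0^+$ be the nonnegative cone of $H_0$. We write $\langle\cdot,\cdot\rangle$ for the integral pairing, $\mathbb E^W$ for expectation given $W$, and $L^*\phi=(a\phi)''-(b\phi)'$. Adaptedness refers to any filtration for which the driving processes are Brownian motions.

DEFINITION 1.1. A progressively measurable process $y$ with values in $H_0^+$ solves (1.3) if, for each $\phi\in C_0^\infty(\mathbb R)$ and $t\ge0$, the following integrals exist and a.s.

$$\langle y_t,\phi\rangle=\langle f,\phi\rangle+\int_0^t\langle y_r,L^*\phi-y_r\phi\rangle\,dr-\int_0^t\langle y_r,(c\phi)'\rangle\,dW_r.\tag{1.4}$$

No boundedness, differentiability or moment condition is imposed on a solution. The hypotheses on the data are those of [15].

BOUNDEDNESS CONDITION (BC). The functions $f\ge0$, $b$, $c$, $e$ and their first two derivatives are bounded, $\inf e>0$, $c'''$ is bounded and continuous, and $f$ has compact support.

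THEOREM 1.2. *Under* (BC) *the following hold.*

(i) *The LLE* (1.3) *has exactly one solution $y$. It has a version that is continuous in $(t,x)$, and $0\le y\le\|f\|_\infty$.*

(ii) *The infinite system*

$$d\xi^i_t=e(\xi^i_t)\,dB_i(t)+(2a'-b-cc')(\xi^i_t)\,dt-c(\xi^i_t)\,dW_t,\tag{1.5}$$

$$dm^i_t=m^i_t\big((a''-b'-y_t)(\xi^i_t)\,dt-c'(\xi^i_t)\,dW_t\big),\tag{1.6}$$

$$Y_t=\lim_{n\to\infty}\frac1n\sum_{i=1}^nm^i_t\delta_{\xi^i_t},\qquad Y_t(dx)=y_t(x)\,dx\qquad\text{a.s.}\tag{1.7}$$

*has exactly one solution, and its density $y$ is the solution in* (i).

The limit in (1.7) is a weak limit of finite measures. Two conventions are needed to make (ii) precise.

First, the initial pairs $(\xi_0^i,m_0^i)$ are i.i.d. and independent of the Brownian motions, with $m^i_0\ge0$ and $\mathbb E[m_0^i\phi(\xi_0^i)]=\langle f,\phi\rangle$. Exchangeable initial values with $Y_0=f\,dx$ reduce to this case by conditioning on their de Finetti measure.

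Second, (1.6) requires a version of the density, since otherwise one could alter $y_t$ on the countable set $\{\xi^i_t\}$. We use the pointwise derivative $\limsup_k kY_t([x,x+1/k])$. Versions determined by $W$ give the same system (Remark 2.4).

For the application, let $X^n$ be the empirical measure of the system (1.1) in which each particle has mass $1/n$, splits in two at rate $n$ and dies at rate $n$. These are the rates that produce the nonlinearity $y^2$. Assume that $X_0^n$ is deterministic and converges weakly to a finite measure $\mu$. The superprocess is coupled with its environment by taking the high-density limit jointly with $W$.

THEOREM 1.3. *Assume* (BC). *If $(X_t,W)$ is the limit in law of $(X^n_t,W)$ along any subsequence, then*

$$\mathbb E^W\exp(-\langle X_t,f\rangle)=\exp(-\langle\mu,y_{0,t}\rangle)\qquad\text{a.s.}\tag{1.8}$$

The Wong–Zakai approximations and moment formulas of [15] are separate results, which we neither use nor reprove. Below, $K$ is a constant that may change from line to line, while constants with subscripts are fixed.

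## 2. Stochastic log-Laplace equation.

This section contains the whole proof of Theorem 1.2.

**2.1. A fixed point along a flow.** Let $B$ be a Brownian motion independent of $W$. We realize the pair on a product space, so that $\mathbb E^W$ is integration over the path of $B$. Consider

$$d\zeta_t=e(\zeta_t)\,dB_t+(a'-b)(\zeta_t)\,dt-c(\zeta_t)\,dW_t,\qquad\zeta_0(x)=x.\tag{2.1}$$

For an Itô equation with globally Lipschitz coefficients, such as this one, $\zeta_t(x)$ has a version which a.s. is continuous in $(t,x)$ and is a homeomorphism of $\mathbb R$ for every $t$ ([6], Theorem 4.5.1). These homeomorphisms are increasing, by continuity in $t$, and $\zeta_t^{-1}(x)$ is then jointly continuous too.

For a Borel function $v\ge0$ of $(t,x)$, define

$$\Phi(v)_t(x)=\mathbb E^W\Big[f(\zeta_t^{-1}(x))\exp\Big(-\int_0^tv_s\big(\zeta_s(\zeta_t^{-1}(x))\big)\,ds\Big)\Big].\tag{2.2}$$

Clearly $0\le\Phi(v)\le\|f\|_\infty$.

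LEMMA 2.1. *For almost every $W$, the map $\Phi$ has exactly one fixed point $y$, on $[0,\infty)$ or on any $[0,T]$. It is continuous in $(t,x)$ and adapted to $W$.*

PROOF. Fix $\lambda>\|f\|_\infty$. The Borel functions with values in $[0,\|f\|_\infty]$ form a complete space under the distance $\sup_{t,x}e^{-\lambda t}|v_t(x)-w_t(x)|$. Since $|e^{-p}-e^{-q}|\le|p-q|$ for $p,q\ge0$, the map $\Phi$ contracts this distance by the factor $\|f\|_\infty/\lambda$. The iterates $\Phi^k(0)$ are adapted, and they are continuous by dominated convergence. Their limit inherits both properties. □

**2.2. Existence.** The next lemma expresses $\Phi$ in terms of a single weighted particle.

LEMMA 2.2. *Let $v\ge0$ be a continuous random field adapted to $W$. Let $(\xi_t(x),m_t(x))$ solve* (1.5)–(1.6) *from $(x,1)$, with $B$ and $v$ in place of $B_i$ and $y$. Then a.s., for all $t$ and all bounded Borel $\phi$,*

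$$\langle\Phi(v)_t,\phi\rangle=\int f(x)\,\mathbb E^W\big[m_t(x)\phi(\xi_t(x))\big]\,dx.\tag{2.3}$$

PROOF. Solving the linear equation (1.6) gives

$$m_t=m_0M_t(\xi)\exp\Big(-\int_0^tv_s(\xi_s)\,ds\Big),\tag{2.4}$$

where

$$M_t(\xi)=\exp\Big(\int_0^t\big(a''-b'-\tfrac12(c')^2\big)(\xi_s)\,ds-\int_0^tc'(\xi_s)\,dW_s\Big).$$

The coefficients are bounded, so $\sup_x\mathbb E\sup_{t\le T}m_t(x)^2<\infty$. Both sides of (2.3) thus define measures and are continuous in $t$ when $\phi\in C_c(\mathbb R)$. It suffices to treat one $t$ and one such $\phi$.

We first differentiate the flow in the standard way. The quotient $J^h_t(x)=(\zeta_t(x+h)-\zeta_t(x))/h$ is a stochastic exponential. Its coefficients are the divided differences of $e$, $a'-b$ and $-c$ between $\zeta_s(x)$ and $\zeta_s(x+h)$. They are bounded, and as $h\to0$ they converge to the derivatives at $\zeta_s(x)$. Hence $J_t^h(x)$ is bounded in $L^2(\mathbb P)$ uniformly in $h$ and $x$. It converges in probability, and so in $L^1(\mathbb P)$, to

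$$J_t(x)=M_t(\zeta(x))\,D_t(x),\qquad D_t(x)=\exp\Big(\int_0^te'(\zeta_s(x))\,dB_s-\frac12\int_0^te'(\zeta_s(x))^2ds\Big).$$

Integrating over $x\in[p,q]$ and letting $h\to0$ gives $\zeta_t(q)-\zeta_t(p)=\int_p^qJ_t(x)\,dx$ for all rational $p<q$, a.s. So $\zeta_t$ is locally absolutely continuous with derivative $J_t$.

For a path $\gamma$, put $F(\gamma)=\phi(\gamma_t)\exp(-\int_0^tv_s(\gamma_s)\,ds)$, a function of $\gamma$ and $W$. The substitution $x\mapsto\zeta_t(x)$ yields

$$\langle\Phi(v)_t,\phi\rangle=\int f(x)\,\mathbb E^W\big[D_t(x)\,M_t(\zeta(x))\,F(\zeta(x))\big]\,dx.\tag{2.5}$$

By Girsanov's theorem, $W$ and $\tilde B_s=B_s-\int_0^{s\wedge t}e'(\zeta_r(x))\,dr$ are independent Brownian motions under $D_t(x)\,d\mathbb P$. Since

$$a'-b+ee'=2a'-b-cc',$$

the process $\zeta(x)$ solves (1.5) on $[0,t]$, driven by $(\tilde B,W)$. Therefore $(W,\zeta(x),M_t(\zeta(x)))$ has the same law under the new measure as $(W,\xi(x),M_t(\xi(x)))$ has under $\mathbb P$. Testing against bounded functions of $W$, we see that the conditional expectation in (2.5) equals $\mathbb E^W[M_t(\xi(x))F(\xi(x))]$. By (2.4), this proves (2.3). □

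Now take $v=y=\Phi(y)$. With $\phi=1$, (2.3) shows that $y_t$ is integrable. Being bounded, it lies in $H_0^+$. For $\phi\in C_0^\infty(\mathbb R)$, Itô's formula gives

$$d\big(m_t\phi(\xi_t)\big)=m_t(L^*\phi-y_t\phi)(\xi_t)\,dt-m_t(c\phi)'(\xi_t)\,dW_t+m_t(e\phi')(\xi_t)\,dB_t.$$

Apply $\int f(x)\,\mathbb E^W[\,\cdot\,]\,dx$. This operation annihilates the $dB$ integral and passes inside the $dW$ integral. Both facts are immediate for step integrands, and they extend to our square integrable ones by the Itô isometry. By (2.3), the resulting identity is (1.4). Thus $y$ solves (1.3).

**2.3. Uniqueness.** The sign of the nonlinearity supplies the only a priori bound we need.

LEMMA 2.3. *Every solution $v$ of* (1.3) *satisfies $\mathbb E\int_0^T\|v_t\|_0^2\,dt<\infty$ for all $T$.*

PROOF. Choose a smooth $\chi$ supported in $[-1,1]$ with $0\le\chi\le1$ and $\chi(0)=1$. For $R\ge1$, let $\phi(x)=\chi(x/R)^4$. Then $L^*\phi\le K_1(\phi+R^{-1}\sqrt\phi)$ with $K_1$ independent of $R$. Since $v\ge0$,

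$$vL^*\phi-v^2\phi\le K_1v\phi-\tfrac12v^2\phi+\tfrac12K_1^2R^{-2}\mathbf 1_{[-R,R]}.$$

It follows from (1.4) that

$$e^{-K_1t}\langle v_t,\phi\rangle+\frac12\int_0^te^{-K_1s}\langle v_s^2,\phi\rangle\,ds\le\langle f,1\rangle+\frac{K_1^2t}R+N_t,$$

where $N$ is a continuous local martingale starting at $0$. The left side is nonnegative, so $N$ is bounded below on $[0,T]$ and $\mathbb EN_T\le0$. Take expectations and let $R\to\infty$, using Fatou's lemma. □

Let $v$ be any solution, and put $z=v-y$ and $V=v+y$. With $\langle\cdot,\cdot\rangle_1$ the inner product of $H_1$, define $u_t,g_t\in H_1$ by

$$\langle u_t,\phi\rangle_1=\langle z_t,\phi\rangle,\qquad\langle g_t,\phi\rangle_1=-\langle z_t,(c\phi)'\rangle,\qquad\phi\in H_1.$$

Then $u-u''=z$ and $\|u\|_2\le\|z\|_0$. Subtracting the equations for $v$ and $y$ gives

$$\langle u_t,\phi\rangle_1=\int_0^t\langle z_s,L^*\phi-V_s\phi\rangle\,ds+\int_0^t\langle g_s,\phi\rangle_1\,dW_s.\tag{2.6}$$

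By Lemma 2.3 and the inequality $\|\phi\|_\infty\le\|\phi\|_1$, this extends to all $\phi\in H_2$.

From $u''=u-z$ we get $\|L^*u+az\|_0\le K\|u\|_1$. From $\langle z,(c\phi)'\rangle=\langle cz,\phi'\rangle+\langle u,c'\phi\rangle_1$ we get $\|g\|_1\le\|cz\|_0+K\|u\|_1$. Set $\kappa=\frac12\inf e^2$. As $2a-c^2=e^2$, these two bounds give

$$2\langle z,L^*u\rangle+\|g\|_1^2\le-\|ez\|_0^2+K\|z\|_0\|u\|_1\le-\kappa\|z\|_0^2+K_2\|u\|_1^2.\tag{2.7}$$

The heat semigroup $T_\delta$ is a symmetric contraction on each $H_m$, and it maps $H_1$ boundedly into $H_2$. Using $T_\delta\phi$ as the test function in (2.6) shows that $T_\delta u$ is an $H_1$-valued Itô process. Hence

$$d\|T_\delta u\|_1^2=\big(2\langle z,L^*T_{2\delta}u\rangle-2\langle Vz,T_{2\delta}u\rangle+\|T_\delta g\|_1^2\big)\,dt+2\langle T_\delta u,T_\delta g\rangle_1\,dW.$$

Since $\|T_{2\delta}u\|_\infty\le\|T_\delta u\|_1$, the nonlinear term satisfies

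$$2|\langle Vz,T_{2\delta}u\rangle|\le\kappa\|z\|_0^2+\kappa^{-1}\|V\|_0^2\|T_\delta u\|_1^2.$$

Let $\rho_t=\exp(-K_2t-\kappa^{-1}\int_0^t\|V_s\|_0^2\,ds)$, which is positive by Lemma 2.3. Then, for a local martingale $N$ starting at $0$,

$$\rho_t\|T_\delta u_t\|_1^2\le\int_0^t\rho_s\big(2\langle z_s,L^*T_{2\delta}u_s\rangle+\|g_s\|_1^2+\kappa\|z_s\|_0^2-K_2\|T_\delta u_s\|_1^2\big)\,ds+N_t.$$

The integrand is bounded in absolute value by $K\|z_s\|_0^2$, uniformly in $\delta$. By Lemma 2.3, $N$ is therefore bounded below on $[0,t]$ by an integrable variable, and $\mathbb EN_t\le0$. As $\delta\to0$ we have $T_\delta u_s\to u_s$ in $H_2$, so by (2.7) the integrand has a nonpositive limit. Dominated convergence and Fatou's lemma give $\mathbb E[\rho_t\|u_t\|_1^2]=0$. Hence $v_t=y_t$ a.s., and Theorem 1.2(i) is proved.

**2.4. Particle representation.** The Lipschitz equation (1.5) determines the positions $\xi^i$. Let $m^i$ solve (1.6) with the field $y$ of Lemma 2.1. Let $\bar m^i_t=m_0^iM_t(\xi^i)$ be the solution with $0$ in place of $y$.

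Given $W$, the triples $(\xi^i,m^i,\bar m^i)$ are i.i.d., and the weights have integrable suprema on $[0,T]$. Apply the strong law of large numbers in $C[0,T]$ to $m^i\phi(\xi^i)$ and $\bar m^i\phi(\xi^i)$, for $\phi$ in a countable convergence-determining class. Lemma 2.2, with $v=y$ and $v=0$, identifies the means. Thus a.s., for all $t$,

$$\frac1n\sum_{i=1}^nm_t^i\delta_{\xi_t^i}\to y_t(x)\,dx,\qquad\frac1n\sum_{i=1}^n\bar m_t^i\delta_{\xi_t^i}\to\Phi(0)_t(x)\,dx\le\|f\|_\infty\,dx.\tag{2.8}$$

The first limit shows that $(\xi^i,m^i,y)$ solves (1.5)–(1.7).

Let $(\xi^i,\tilde m^i,v)$ be any solution. Because $v_s$ is a pointwise derivative and $y_s$ is continuous, the supremum of $|v_s-y_s|$ equals its essential supremum. Call it $\Delta_s$. Formula (2.4) gives

$$0\le\tilde m^i_t\le\bar m_t^i,\qquad|\tilde m_t^i-m_t^i|\le\bar m_t^i\int_0^t\Delta_s\,ds.$$

Multiply by $\phi(\xi_t^i)$, where $0\le\phi\in C_c(\mathbb R)$, average over $i$, and use (2.8). The first inequality yields $v_t\le\|f\|_\infty$, so $\Delta_t\le\|f\|_\infty$. The second yields

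$$\Delta_t\le\|f\|_\infty\int_0^t\Delta_s\,ds.$$

These bounds hold a.s. for each $t$, and hence a.s. for almost all $t$. By Gronwall's inequality the integral vanishes identically. Therefore $\tilde m^i=m^i$ and $v=y$, which completes the proof of Theorem 1.2. □

REMARK 2.4. By Lemma 2.2 with $v=0$, the measure $\mathbb E^W[\bar m^i_s\delta_{\xi^i_s}]$ is absolutely continuous. So a particle of positive initial weight a.s. spends no time in Lebesgue null sets that depend measurably on $(s,W)$. Changing the density on such sets does not affect (1.6).

## 3. Log-Laplace transform of $X_t$.

We deduce Theorem 1.3 by showing that the branching system satisfies the fixed point equation exactly, before any limit is taken.

**3.1. Time reversal.** Fix $t$. Let $\hat\zeta$ be the flow (2.1) driven by $\hat W_r=W_t-W_{t-r}$ and $\hat B_r=B_{t-r}-B_t$. The solution of (1.2) is $y_{s,t}=\hat y_{t-s}$, where $\hat y$ solves (1.3) with $\hat W$. Let $\eta^{s,x}$ solve (1.1), driven by $(W,B)$, from $x$ at time $s$. We claim that

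$$\eta_r^{s,x}=\hat\zeta_{t-r}(\eta^{s,x}_t)\qquad\text{a.s.},\quad s\le r\le t.\tag{3.1}$$

Suppose first that the coefficients are in $C_b^\infty$. A solution of $d\eta=\sigma(\eta)\circ dw+\beta(\eta)\,dr$ is then retraced from its value at time $t$ by the flow with coefficients $(\sigma,-\beta)$ and noise $w_{t-r}-w_t$ ([5], Chapter V, Section 2). This gives (3.1), because the Stratonovich drifts of (1.1) and (2.1) are $b-a'/2$ and $a'/2-b$.

In general, mollify $b,c,e$. The coefficients of both equations converge uniformly with a common Lipschitz constant, so the solutions from each starting point converge in probability. Along a subsequence, the increasing maps $\hat\zeta_{t-r}$ converge a.s. at all rational points, hence locally uniformly. Thus (3.1) passes to the limit.

Taking $r=s$ in (3.1) identifies $\eta_t^{s,x}$, and we obtain $\eta_r^{s,x}=\hat\zeta_{t-r}(\hat\zeta_{t-s}^{-1}(x))$. This is a jointly continuous version of the flow of (1.1). Given $W$, its increments over disjoint time intervals are independent, so it defines the Markov motion of a particle in the environment $W$. Lemma 2.1 now says that $y_{\cdot,t}$ is the only nonnegative Borel solution of

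$$y_{s,t}(x)=\mathbb E^W\Big[f(\eta_t^{s,x})\exp\Big(-\int_s^ty_{r,t}(\eta_r^{s,x})\,dr\Big)\Big].\tag{3.2}$$

**3.2. Proof of Theorem 1.3.** Fix $W$ and $n\ge\|f\|_\infty$. Mark the particles alive at time $t$ independently, a particle at $x$ with probability $f(x)/n$. Let $p_s(x)$ be the probability that the family of a particle at $x$ at time $s$ contains a marked particle. Order the two children at each split. If the family has marked members, exactly one of them is leftmost, and we sum over its line of descent.

For a given sequence of $k$ left or right turns, the splitting times $s<r_1<\dots<r_k<t$ of a line surviving to time $t$ have density $n^ke^{-2n(t-s)}$. The motion along the line is that of $\eta=\eta^{s,x}$. A left turn imposes no condition. A right turn at $r_j$ requires the left sibling's family to be unmarked, which has probability $1-p_{r_j}(\eta_{r_j})$. These families are independent given the line. Summing over the turns and over $k$, we get

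$$\begin{aligned}np_s(x)&=\mathbb E^W\Big[f(\eta_t)\,e^{-2n(t-s)}\sum_{k\ge0}\frac1{k!}\Big(n\int_s^t\big(2-p_r(\eta_r)\big)\,dr\Big)^k\Big]\\&=\mathbb E^W\Big[f(\eta_t)\exp\Big(-\int_s^tnp_r(\eta_r)\,dr\Big)\Big].\end{aligned}$$

This is (3.2), so $np_s=y_{s,t}$. Computing in two ways the probability that no particle is marked gives

$$\mathbb E^W\prod_i\Big(1-\frac{f(\eta_t^i)}n\Big)=\prod_j\Big(1-\frac{y_{0,t}(\eta_0^j)}n\Big),$$

where the products run over the particles alive at times $t$ and $0$, respectively.

For $q_i\in[0,1]$ we have $|\prod(1-q_i)-e^{-\sum q_i}|\le\frac12\sum q_i^2$. The expected number of particles is constant in time, so

$$\big|\mathbb E^We^{-\langle X^n_t,f\rangle}-e^{-\langle X_0^n,y_{0,t}\rangle}\big|\le\frac{\|f\|_\infty^2\langle X_0^n,1\rangle}n.$$

Since $y_{0,t}$ is bounded and continuous, $\langle X_0^n,y_{0,t}\rangle\to\langle\mu,y_{0,t}\rangle$. Multiply by a bounded continuous function $\psi(W)$, take expectations, and let $n\to\infty$ along the subsequence. The result is

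$$\mathbb E\big[e^{-\langle X_t,f\rangle}\psi(W)\big]=\mathbb E\big[e^{-\langle\mu,y_{0,t}\rangle}\psi(W)\big],$$

which is (1.8). □
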